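\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\rb}{\overline\rho}
\newcommand{\tb}{\overline\theta}
\newcommand{\Sbar}{\overline\Sigma}
\newcommand{\Cb}{\overline C}
\newcommand{\wh}{\widehat}
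\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{The Exact Range for Smooth Components of $G$-Valued Lifting Rings when $\ell\neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(G,p)$, with $G$ connected reductive, for which every $G$-valued mod-$p$ local Galois representation with $\ell\neq p$ lies on a formally smooth component of its lifting space. The answer is an explicit condition on the root datum. It admits $\SL_n$ and $\PGL_n$ at all primes, $\mathrm G_2$ at $3$ and $\GSp_4$ at $2$, and it excludes $\SL_{p^2}/\mu_p$ at the good prime $p$. For odd $p$ the component is canonical and needs no extension of coefficients. We also show that lifts with smooth inertial centralizer always exist if and only if $p$ is pretty good. This gives the optimal form of both assertions of a theorem of Booher, Cotner and Tang.
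\end{abstract}

\maketitle

\section{Introduction}

\subsection{Galois Deformations}

Let $F$ be a nonarchimedean local field whose residue field has size $q$ and characteristic $\ell$. Write $\Gamma_F$ for its absolute Galois group and $I_F$ for the inertia group. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, where $p\ne\ell$, and let $k$ be its residue field. Let $G$ be a reductive $\cO$-group scheme with connected fibers. A continuous homomorphism $\rb:\Gamma_F\to G(k)$ has a universal lifting ring $R^\square_{\rb}$. Booher, Cotner and Tang \cite[Theorem 1.1]{BCT} prove that if $p$ is large in terms of the root datum, then every $\rb$ has two properties:
\begin{itemize}
\item[(C)] there is a lift $\rho:\Gamma_F\to G(\cO)$ for which the centralizer $C_G(\rho(I_F))$ is $\cO$-smooth;
\item[(S)] $\Spf R^\square_{\rb}$ has an $\cO$-formally smooth irreducible component.
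\end{itemize}
Their method requires $p>72$ for $\mathrm G_2$ and at least $p>2^n$ for $\Sp_{2n}$. They expect that it suffices for $p$ to be pretty good and larger than $3$ \cite[Remarks 1.6 and 6.21]{BCT}.

We find the exact range of each property. The ranges are different: (S) persists beyond the pretty good primes. To state the result, work over $\overline k$. Let $\iota:\prod_iK_i\to G$ be the simply connected cover of the derived group, with each $K_i$ simple. Let $\pi$ be the $p$-primary part of the group scheme $\ker\iota$, and let $Z_0$ be the maximal central torus of $G$.

\begin{defn}\label{def:defect}
Attach three integers to each $K_i$.
\begin{itemize}
\item $f_i=1$ if $\pi$ projects nontrivially to $K_i$, and $f_i=0$ otherwise.
\item $z_i=1$ if $\iota$ does not map the $p$-primary part of $Z(K_i)$ into $Z_0$, and $z_i=0$ otherwise.
\item $b_i=0$ if $p$ is good for $K_i$; $b_i=1$ if $(K_i,p)$ is $(\mathrm G_2,3)$ or $(\Sp_4,2)$; and $b_i=2$ otherwise.
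\end{itemize}
The \emph{defect} of $G$ is $\delta_p(G)=\max_i(b_i+f_i+z_i)$. A torus has defect $0$.
\end{defn}

All the $z_i$ vanish exactly when $Z(G)$ is smooth. So $\delta_p(G)=0$ if and only if $p$ is pretty good for $G$ \cite[Lemma 2.2]{Cot22}.

\begin{thm}\label{thm:pos}
Suppose $\delta_p(G)\le1$, and let $\rb:\Gamma_F\to G(k)$ be continuous.
\begin{enumerate}
\item Suppose that $p$ is odd, or that $p=2$ is good for $G$ and $Z(G)$ is smooth. Then $\Spf R^\square_{\rb}$ has a canonical $\cO$-formally smooth irreducible component. In particular $\rb$ lifts to $G(\cO)$.
\item In the remaining cases with $p=2$, property \textup{(S)} holds after a finite extension of $\cO$.
\item If $\delta_p(G)=0$, then $C_G(\rho(I_F))$ is $\cO$-smooth for every $\cO$-point $\rho$ of the component in \textup{(1)}.
\end{enumerate}
\end{thm}

Here ``canonical'' means compatible with isomorphisms of pairs $(G,\rb)$ and with extension of $\cO$. Neither bound on the defect can be relaxed.

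\begin{thm}\label{thm:neg}
Choose $N\geq1$ such that $p^N$ kills every unipotent element of $G(\overline k)$. Suppose $q\equiv1\bmod p^N$. After a finite unramified extension of $\cO$, the following hold.
\begin{enumerate}
\item If $\delta_p(G)\geq1$, there is a $\rb$ for which \textup{(C)} fails over every finite extension of $\cO$.
\item If $\delta_p(G)\geq2$, there is a $\rb$ for which \textup{(S)} fails over every finite extension of $\cO$.
\end{enumerate}
\end{thm}

Evaluating the defect of the almost simple groups gives the following list.

\begin{cor}
Let $G$ be split and almost simple. Allowing finite extensions of coefficients, \textup{(S)} holds for all $F$ and all $\rb$ if and only if one of the following is true:
\begin{itemize}
\item $G=\SL_n/\mu_d$ and $p\nmid\gcd(d,n/d)$;
\item $G$ has type $\mathrm B_n$ or $\mathrm C_n$ $(n\geq2)$, $\mathrm D_n$ $(n\geq4)$ or $\mathrm G_2$, and $p\geq3$;
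\item $G$ has type $\mathrm F_4$, $\mathrm E_6$ or $\mathrm E_7$, and $p\geq5$;
\item $G$ has type $\mathrm E_8$, and $p\geq7$.
\end{itemize}
\end{cor}

Before \cite{BCT}, formally smooth components were constructed for $\GL_n$ in \cite[\S2.4.4]{CHT}, and for symplectic and orthogonal groups at large $p$ in \cite{Boo}. Luo \cite{Luo} lifts all $\GL_n$-valued representations of local Galois groups to the Witt vectors. For tame parameters with regular inertia, smooth components arise in work of Shotton \cite{Sho} when $Z(G)$ is smooth and $\pi=1$.

The closest work on inseparable isogenies is Cotner's \cite{Cot26}. He computes generic multiplicities of components over the same regular locus. He also shows that the usual minimally ramified component can be singular, for instance for $\PGL_2$ at $p=2$. Our component for $\PGL_n$ is in general a different one. It uses his idea of lifting a unipotent element to one whose conjugacy class is stable under part of the center. His calculations for $\SL_2$ and $\PGL_2$ already show the two competing requirements behind Theorem~\ref{thm:neg}.

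\begin{remark}
The extension in Theorem~\ref{thm:pos}(2) cannot be omitted in general; see Example~\ref{ex:sl2}. We do not determine the smallest extension that works.
\end{remark}

\subsection{Almost Smooth Centralizers}

In \cite{BCT}, (S) is deduced from (C). We show that (S) already follows when the formal centralizer is an extension of a finite diagonalizable group by a smooth group. We call such a group \emph{almost smooth}.

For example, let $u\in\SL_p(k)$ be regular unipotent. A lift with characteristic polynomial $(t-1)^p$ has almost smooth centralizer in $\SL_p$. A lift with characteristic polynomial $t^p+(-1)^p$ has almost smooth centralizer in $\PGL_p$. So either source of inseparability can be absorbed by a suitable lift. But no lift absorbs both. When $\delta_p(G)\geq2$ we construct a $\rb$, usually wildly ramified, for which a smooth component would have to absorb both in a single copy of $\SL_p$.

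\subsection{Outline of the Paper}

Section~\ref{sec:as} proves the criterion for a smooth component. Section~\ref{sec:simple} constructs lifts for simple groups, and Section~\ref{sec:glue} combines them to prove Theorem~\ref{thm:pos}. Section~\ref{sec:neg} proves Theorem~\ref{thm:neg} and depends only on Section~\ref{sec:as}.

\subsection{Notation and Terminology}

We descend to finite residue fields only at the end of Section~\ref{sec:glue}. Elsewhere, from now on, $k=\overline{\mathbf F}_p$, $W=W(k)$, and $\cO$ is the ring of integers in a finite extension of $W[1/p]$. Reductive groups are then split and defined over $W$.

A formal scheme is the formal spectrum of a complete local noetherian $\cO$-algebra with residue field $k$, and its points are taken in such algebras. For a group scheme $H$, the formal group $\wh H$ is given by $\wh H(R)=\ker(H(R)\to H(k))$. We often use that $\wh D(W)$ is torsion-free when $D$ is diagonalizable and $p$ is odd. For reductive $H$ we write $\sD(H)$, $H^{\ab}$, $H_{\ad}$ and $H_{\scn}$ for the derived group, the abelianization, the adjoint group and the simply connected cover of $\sD(H)$. Centralizers are scheme-theoretic, and $\fg$ is the Lie algebra of the ambient group.

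\section{Centralizers and Smooth Components}\label{sec:as}

\subsection{Lifting Spaces}

As in \cite[\S5.1]{BCT}, write $\Gamma_F=\Lambda\rtimes(\Z_p\rtimes\wh\Z)$, where $\Lambda$ has pro-order prime to $p$. Fix generators $\sigma$ of $\Z_p$ and $\phi$ of $\wh\Z$ with $\phi\sigma\phi^{-1}=\sigma^q$. The inertia group is $I=\Lambda\rtimes\Z_p$.

Put $\tb=\rb|_I$. A lift of $\rb$ is a pair $(\theta,\Phi)$ of lifts of $\tb$ and $\rb(\phi)$ with $\Phi\theta\Phi^{-1}=\theta^\phi$, where $\theta^\phi(\gamma)=\theta(\phi\gamma\phi^{-1})$. We write $\Sigma=\theta(\sigma)$ and $\Sbar=\rb(\sigma)$. Let $\cX=\Spf R^\square_{\rb}$, and let $\cY$ be the lifting space of $\tb$. Two lifts over $\cO$ are \emph{geometrically conjugate} if they are $\wh G(\cO')$-conjugate for a finite extension $\cO'$.

The lifts of $\rb|_\Lambda$ over any $R$ form a single $\wh G(R)$-conjugacy class. Their centralizers are smooth, with reductive identity component \cite[Corollary 3.5]{BCT}.

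\begin{fact}[{\cite[Theorem 4.1]{DHKM}; see also \cite[Remark 1.4]{BCT}}]\label{fact:flat}
The ring $R^\square_{\rb}$ is reduced, $\cO$-flat, and equidimensional of relative dimension $\dim G$.
\end{fact}

Every irreducible component $\cZ$ of $\cX$ is stable under $\wh G_{\ad}$, because $\wh G_{\ad}\times\cZ$ is integral.

\subsection{A Criterion for Smoothness}

\begin{lem}\label{lem:dim}
Let $C$ be an affine $\cO$-group scheme of finite type. Suppose its generic fiber has dimension at least $r=\dim\Lie C_k$. Then $\wh C$ is formally smooth, and every point of $C_k^0(k)$ lifts to $C(\cO)$.
\end{lem}

\begin{proof}
The ring of $\wh C$ is a quotient of $\cO[[x_1,\dots,x_r]]$. Its generic fiber has dimension at least $r$ at the identity, so the kernel is zero. Thus $C$ is smooth near the identity of $C_k$. By Hensel's lemma, the subgroup of liftable points contains a dense open subset of $C_k^0$.
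\end{proof}

\begin{defn}
A formal group $C$ is \emph{almost smooth} if it has a formally smooth homomorphism to $\wh D$ for some diagonalizable group $D$.
\end{defn}

Discarding a smooth direct factor of $D$, we obtain a formally smooth homomorphism $\kappa:C\to A$ with $A$ finite diagonalizable of $p$-power order. Put $C^+=\ker\kappa$. A root of unity in a power series ring over $\cO$ is constant. Hence $C^+$ is the largest formally smooth subgroup of $C$, and does not depend on $\kappa$.

\begin{lem}\label{lem:stable}
Almost smoothness is preserved by products and by quotients by finite central diagonalizable subgroups. If $C_1\to C_2$ is a formally smooth homomorphism, then $C_1$ is almost smooth if and only if $C_2$ is.
\end{lem}

\begin{proof}
Products are clear. Let $\nu\subset C$ be finite, central and diagonalizable. Then $C^+\cap\nu=\ker(\kappa|_\nu)$ is diagonalizable, hence flat. So the faithfully flat map $C/\nu\to A/\kappa(\nu)$ has formally smooth kernel $C^+/(C^+\cap\nu)$. In the last assertion, one direction follows by composition. For the other, the kernel of $C_1\to C_2$ lies in $C_1^+$, so $\kappa$ factors through $C_2$.
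\end{proof}

The next result extends \cite[Theorem 6.16]{BCT}, which treats smooth centralizers.

\begin{prop}\label{prop:criterion}
Let $\rho=(\theta,\Phi)\in\cX(\cO)$, and suppose $C=\wh{C_G(\theta)}$ is almost smooth. Then the schematic image $\cZ(\rho)$ of
\[
\cM=\wh G\times C^+\longrightarrow\cX,\qquad(g,c)\longmapsto g(\theta,c\Phi)g^{-1},
\]
is a formally smooth irreducible component of $\cX$. Moreover:
\begin{enumerate}
\item If $C$ is formally smooth, then $\cM\to\cZ(\rho)$ is surjective on points.
\item If $p$ is odd and $\cO=W$, then $\cZ(\rho)$ depends only on the geometric conjugacy class of $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Conjugation by $\Phi$ is an automorphism $\varphi$ of $C$, and hence of $C^+$ and $A$. The fixed subgroup $A^\varphi$ is diagonalizable. So $C^\dagger=\kappa^{-1}(A^\varphi)$ is $\cO$-flat, of the same dimension as $C^+$. It acts freely on $\cM$ by
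\[
x\cdot(g,c)=(gx^{-1},\,xc\varphi(x)^{-1}).
\]
Two points $(g,c)$ and $(g',c')$ have the same image exactly when $x=g'^{-1}g$ lies in $C$ and $c'=xc\varphi(x)^{-1}$. Applying $\kappa$ shows that then $x\in C^\dagger$. Thus $\cM\times_\cX\cM\cong\cM\times C^\dagger$ is a flat equivalence relation.

By \cite[Exp.\ VII$_{\mathrm B}$, 1.4]{SGA3}, it has a formal quotient $Q$, with $\cM\to Q$ faithfully flat and $\cM\times_Q\cM=\cM\times_\cX\cM$. Therefore $Q\to\cX$ is a monomorphism, hence a closed immersion, and $Q=\cZ(\rho)$. By flat descent $Q$ is $\cO$-flat with regular special fiber, so it is formally smooth. Its relative dimension is $\dim G$, so it is a component by Fact~\ref{fact:flat}. If $C$ is formally smooth, then $C^\dagger=C$ and $\cM\to Q$ is formally smooth. This proves (1).

For (2), let $\rho_1\in\cX(W)$ have restriction to $I$ geometrically conjugate to $\theta$. Over some $\cO'$, write $\rho_1=g(\theta,c\Phi)g^{-1}$ with $c\in C(\cO')$. Changing $g$ replaces $c$ by $xc\varphi(x)^{-1}$ with $x\in C$. So the class of $c$ in $A/(1-\varphi)A$ is independent of $g$, and the same holds over $\cO'\otimes_W\cO'$. This class therefore descends to a $W$-point, which is trivial because $p$ is odd. After enlarging $\cO'$ and changing $g$, we may assume $c\in C^+(\cO')$. Over $\cO'$, the maps defining $\cZ(\rho)$ and $\cZ(\rho_1)$ then differ by an isomorphism of their sources.
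\end{proof}

\section{Minimal Lifts for Simple Groups}\label{sec:simple}

In this section $\Gamma=\Lambda\rtimes(\Z_p\rtimes\wh\Z)$, with $\sigma$, $\phi$ and $I$ as before, but $\Lambda$ may be any profinite group of pro-order prime to $p$.

\subsection{Clifford Theory and Type A}

Let $\rb:\Gamma\to\SL_n(k)$. Let $\tau$ be an irreducible constituent of $\rb|_\Lambda$. Its dimension $e_\tau$ is prime to $p$, and the length $d_\tau$ of its $\sigma$-orbit is a power of $p$. Its stabilizer $I_\tau\subset I$ is generated by $\Lambda$ and $\sigma^{d_\tau}$.

We use the Clifford theory of \cite[Lemmas 2.4.11 and 2.4.12]{CHT}. The lift of $\tau$ to $W$ extends uniquely to a representation $E_\tau$ of $I_\tau$ on which $\sigma^{d_\tau}$ has determinant $1$. Indeed, the intertwiners of determinant $1$ form a torsor under $\mu_{e_\tau}(W)$, and exactly one of them has $p$-power order. Every lift $V$ of $\tb$ decomposes functorially as
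\[
V=\bigoplus_\tau\Ind_{I_\tau}^I(E_\tau\otimes M_\tau),\qquad M_\tau=\Hom_\Lambda(E_\tau,V),
\]
with $\tau$ running over representatives of the $\sigma$-orbits. Let $t$ denote the action of $\sigma^{d_\tau}$ on $M_\tau$. Lifting $\tb$ amounts to lifting the $k[t]$-modules $\overline M_\tau=\bigoplus_jk[t]/(t-1)^{\lambda_{\tau,j}}$.

\begin{defn}
Let $c$ be a power of $p$ dividing every $d_\tau\lambda_{\tau,j}$. Put $c_\tau=\max(1,c/d_\tau)$ and $h_\tau=t^{c_\tau}+(-1)^{c_\tau d_\tau}$. A lift of $\tb$ to $\GL_n(W)$ is \emph{$c$-minimal} if, for all $\tau$,
\[
M_\tau\cong\bigoplus_jW[t]/(h_\tau^{\lambda_{\tau,j}/c_\tau}).
\]
\end{defn}

For $a\in\Z_p^\times$, the substitution $t\mapsto t^a$ is an automorphism of $W[t]/(h_\tau^m)$. Taking $a=q$ and $a=-1$, and using the uniqueness of $E_\tau$, we see that $c$-minimality is preserved by $\theta\mapsto\theta^\phi$ and by duality. In particular it is compatible with all automorphisms of $\SL_n$.

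\begin{prop}\label{prop:A}
The $c$-minimal lifts form a single $\wh\GL_n(W)$-conjugacy class. Let $\theta$ be one of them.
\begin{enumerate}
\item It takes values in $\SL_n(W)$, has smooth centralizer in $\GL_n$, and extends to a lift $\Gamma\to\GL_n(W)$ of $\rb$.
\item If $c=1$, then the determinant on $C_{\GL_n}(\theta)$ factors through a smooth homomorphism to a split torus $D$. If also $p$ is odd, the extension in \textup{(1)} can be chosen in $\SL_n(W)$.
\item Suppose $c$ is as large as possible. Let $\widetilde C$ be the group of $(g,\zeta)\in\wh\GL_n\times\wh{\mathbf G}_m$ such that $g$ centralizes $\theta(\Lambda)$ and $g\Sigma g^{-1}=\zeta\Sigma$. Then $\zeta$ defines a formally smooth homomorphism $\widetilde C\to\mu_c$.
\end{enumerate}
\end{prop}

\begin{proof}
Such lifts exist because $h_\tau\equiv(t-1)^{c_\tau}\bmod p$. For $h$ monic and any ring $R$,
\[
\Hom_{R[t]}(R[t]/h^a,R[t]/h^b)\cong R[t]/h^{\min(a,b)}.
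\]
So $C_{\GL_n}(\theta)$ is the unit group of a finite free $W$-algebra, and is smooth. Hence every isomorphism between the reductions of two $c$-minimal lifts can be lifted. This proves the conjugacy assertion. Applied to $\theta$ and $\theta^\phi$, it provides $\Phi$.

The determinant of $\theta$ is trivial on $\Lambda$, because its reduction is. On $\Ind(E_\tau\otimes W[t]/h_\tau)$, the determinant of $\sigma$ is the $e_\tau$-th power of $(-1)^{(d_\tau-1)c_\tau}\cdot(-1)^{c_\tau}h_\tau(0)=1$. As $V$ is filtered by such representations, (1) follows.

For (2), write $M_\tau=\bigoplus_\lambda(W[t]/h_\tau^\lambda)^{m_\lambda}$, where now $h_\tau$ is linear. Reducing the diagonal blocks of an automorphism $g$ modulo $h_\tau$ gives a split surjection $g\mapsto(g_\lambda)$ onto $\prod\GL_{m_\lambda}$. We have $\det g=\prod(\det g_\lambda)^\lambda$. The characters $\det g_\lambda$, for all $\tau$ and $\lambda$, define the map to $D$.

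Now let $p$ be odd, and choose an extension as in (1). It is a sum of representations $\Ind_{\Gamma_\tau}^\Gamma(E_\tau\otimes M_\tau)$. Here the stabilizer $\Gamma_\tau$ is $I_\tau\rtimes\wh\Z$, with $\wh\Z$ generated by some $\phi'=\sigma^j\phi^r$. By the uniqueness of $E_\tau$, the element $\phi'$ acts as $\alpha\otimes\beta$ with $\beta t\beta^{-1}=t^{q^r}$. We may scale so that $\det\alpha=1$. Fix $\sqrt q\in W$, and let $\beta_0$ act on each summand $W[t]/(t-1)^\lambda$ by
\[
x(t)\longmapsto q^{r(1-\lambda)/2}\,x(t^{q^r}).
\]
Then $\det\beta_0=1$, and $\beta_0^{-1}\beta$ commutes with $t$. By smoothness of the map to $D$, we can change $\beta$, keeping its reduction, so that $\beta_0^{-1}\beta$ has Teichm\"uller image in $D$. Now $E_\tau\otimes M_\tau$ has determinant of finite order, and so does its induction. The determinant of the resulting lift is a torsion character with values in $1+pW$, so it is trivial.

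For (3), a point $(g,\zeta)$ over $R$ identifies $(M_\tau\otimes R,t)$ with $(M_\tau\otimes R,\zeta^{d_\tau}t)$. Each is a sum of cyclic modules defined by a divisibility chain of monic polynomials. The Fitting ideals over $R[t]$ determine such a chain. Comparing constant terms gives $\zeta^{d_\tau\lambda_{\tau,j}}=1$ for all $\tau$ and $j$. As $\zeta$ reduces to $1$, we get $\zeta^c=1$. Conversely, if $\zeta^c=1$ then the substitutions $t\mapsto\zeta^{d_\tau}t$ preserve the $h_\tau$. They define a section $\mu_c\to\widetilde C$. So $\widetilde C\cong\wh{C_{\GL_n}(\theta)}\times\mu_c$ as formal schemes over $\mu_c$.
\end{proof}

\subsection{Good Primes in Other Types}

Let $J$ be a simply connected simple group over $W$. An element of $J(W)$ is \emph{pure unipotent} if it is unipotent in both fibers and its centralizers in the two fibers have equal dimension. Powers of exponent prime to $p$ have the same fibral centralizers, so they are again pure unipotent.

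\begin{fact}\label{fact:pure}
If $p$ is good for $J$, every unipotent element of $J(k)$ has a pure unipotent lift to $J(W)$, unique up to $\wh J_{\ad}(W)$-conjugacy.
\end{fact}

This combines \cite[Lemma 3.14 and Theorem 3.10]{BCT} with \cite[Theorem 5.11]{Cot22}; for $J=\SL_n$ one applies them to $\GL_n$. We also use Herpel's theorem \cite[Theorem 1.1]{Her} that all centralizers in a connected reductive group are smooth in pretty good characteristic.

Let $p$ be odd, let $K$ be simply connected and simple, and let $\rb:\Gamma\to K(k)$. Fix a lift $\tau$ of $\rb|_\Lambda$ over $W$. Put $H=C_K(\tau)^0$ and $\cN=N_K(\tau(\Lambda))$. By the uniqueness of $\tau$, the map $\cN(W)\to\cN(k)$ is surjective, with kernel $\wh H(W)$. Lifts of $\tb$ extending $\tau$ correspond to lifts $\Sigma\in\cN(W)$ of $\Sbar$. For a simple factor $J$ of $H_{\scn}$, let $d_J$ be the length of its $\Sbar$-orbit. Consider three conditions:
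\begin{itemize}
\item[(H1)] $p$ is pretty good for $H$;
\item[(H2)] the fixed point schemes of $\Sbar$ on $H_k$ and on $Z(H)_k$ are smooth;
\item[(H3)] $\Sbar^{d_J}$ acts on $J_k$ by an inner automorphism, for each $J$.
\end{itemize}

\begin{lem}\label{lem:H}
These conditions hold if $K$ is not of type $\mathrm A$ and $p$ is good for $K$.
\end{lem}

\begin{proof}
Here $p$ is pretty good for $K$, so (H1) is \cite[Lemma 4.11]{BCT}. The schemes in (H2) are open in the centralizers of $\tb(I)$ and of $H_k\cdot\tb(I)$, so Herpel's theorem applies.

Since $\Sbar$ has odd $p$-power order, (H3) can fail only if $p=3$ and $\Sbar^{d_J}$ induces triality on a factor of type $\mathrm D_4$. If $p=3$, then $K$ is a spin or symplectic group. On its standard representation, $H$ acts as a product of classical groups of multiplicity spaces. So a factor of type $\mathrm D_4$ acts through trivial representations and copies of exactly one of its three $8$-dimensional representations. Conjugation in $K$ preserves this representation, whereas triality does not.
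\end{proof}

Call $\Sigma\in\cN(W)$ \emph{minimal} if
\begin{itemize}
\item[(M1)] $\Sigma^m\in\sD(H)(W)$ for some power $m$ of $p$, and
\item[(M2)] $\Sigma^{d_J}$ acts on each $J$ as conjugation by a pure unipotent element of $J(W)$.
\end{itemize}
The corresponding lifts of $\tb$, and their $\wh K(W)$-conjugates, are also called minimal.

\begin{prop}\label{prop:good}
Assume \textup{(H1)--(H3)}. The minimal lifts of $\tb$ form a single $\wh K(W)$-conjugacy class. Each has formally smooth centralizer in $\wh K$ and extends to a lift $\Gamma\to K(W)$ of $\rb$.
\end{prop}

\begin{proof}
\emph{Existence.} Let $m$ be the order of $\Sbar$. Every automorphism of $H_k$ preserves a Borel subgroup \cite[Theorem 7.2]{St68}. So we may choose a Borel subgroup $B=TU$ of $H$ with $B_k$ stable under $\Sbar$. Write $\Sbar=v\Sbar_0$, where $v\in U(k)$ and $\Sbar_0$ normalizes $B_k$ and $T_k$. Then $\Sbar_0^m$ lies in $U(k)$ and normalizes $T_k$, so it is trivial. Lifts of a Borel pair are $\wh H(W)$-conjugate, so $\Sbar_0$ has a lift $\Sigma_0\in\cN(W)$ normalizing $B$ and $T$.

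Let $S$ be the largest subtorus of $T$ fixed by $\Sigma_0$. The Levi subgroup $L=C_K(S)$ contains $T$, $\tau(\Lambda)$ and $\Sigma_0$. The sum of the positive coroots of $H$ is a cocharacter of $S$, so $(\Lie L)^\Lambda=(\Lie H)^S=\Lie T$. Taking $\Lambda$-invariants is exact, so $\Lie T\to\Lie L^{\ab}$ is surjective and $T\to L^{\ab}$ is smooth. The image of $\Sbar_0$ in $L^{\ab}(k)$ is trivial. After multiplying $\Sigma_0$ by a point of $\wh T(W)$, we may therefore assume $\Sigma_0\in\sD(L)(W)$.

Now $\Sigma_0^m\in\wh T(W)$ is fixed by $\Sigma_0$. Some power of it lies in the finite group $S\cap\sD(L)$, so $\Sigma_0^m=1$. By (H3), $\Sigma_0^{d_J}$ acts on $J$ through a $W$-point of a maximal torus of $J_{\ad}$. This point has $p$-power order, so it is trivial. Use $\Sigma_0$ to identify the factors in each orbit. Then $\Sbar^{d_J}$ acts on $J_k$ through the product, in a suitable order, of the corresponding components of $v$. This product is unipotent. Lift the components so that their product is pure unipotent. If $\tilde v\in\sD(H)(W)$ is the resulting lift of $v$, then $\tilde v\Sigma_0$ is minimal.

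\emph{Uniqueness.} Let $\Sigma$ and $\Sigma'$ be minimal. Choose one $J$ in each orbit. By Fact~\ref{fact:pure}, some $g_0\in\wh J_{\ad}(W)$ conjugates the action of $\Sigma^{d_J}$ on $J$ to that of $\Sigma'^{d_J}$. On the other factors in the orbit take the automorphisms $\Sigma'^jg_0\Sigma^{-j}$, which reduce to the identity. We obtain a point of $\wh H_{\ad}(W)$ conjugating the action of $\Sigma$ on $H_{\scn}$ to that of $\Sigma'$. It lifts to $\wh H(W)$, because $Z(H)$ is smooth. So we may assume $\Sigma'=z\Sigma$ with $z\in\wh Z(W)$, where $Z$ is the maximal central torus of $H$.

For $m$ a large power of $p$, (M1) shows that $z\,\sigma(z)\cdots\sigma^{m-1}(z)$ lies in the finite group $Z\cap\sD(H)$. Hence it is trivial. The image of $z$ in the torus $Z/(1-\sigma)Z$ is then killed by $m$, so it is trivial too. By (H2), the map $1-\sigma:Z\to(1-\sigma)Z$ is smooth. Thus $z=y\sigma(y)^{-1}$ with $y\in\wh Z(W)$, and $\Sigma'=y\Sigma y^{-1}$.

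\emph{Smoothness.} The formal centralizer is the completion of the fixed point scheme $H^\Sigma$. Using the isogeny $Z\times H_{\scn}\to H$, each fiber of $H^\Sigma$ has dimension $\dim Z^\sigma+\sum_J\dim J^{\Sigma^{d_J}}$, with one $J$ from each orbit. By (M2) the two fibers have equal dimension. Apply (H2) and Lemma~\ref{lem:dim}.

\emph{Extension.} Lift $\rb(\phi)$ to $\Phi\in\cN(W)$. Both $\Phi\Sigma\Phi^{-1}$ and $\Sigma^q$ are minimal lifts of $\Sbar^q$. By uniqueness, they agree after multiplying $\Phi$ by a point of $\wh H(W)$.
\end{proof}

\subsection{The Two Bad Primes}

Let $K$ be reductive over $W$, and let $\Sigma\in K(W)$ have unipotent reduction $u$. Call $\Sigma$ \emph{admissible} if
\begin{itemize}
\item $\wh{C_K(\Sigma)}$ is almost smooth,
\item $C_K(\Sigma)(W)\to C_K(u)(k)$ is surjective, and
\item $\Sigma^q$ is $K(W)$-conjugate to $\Sigma$.
\end{itemize}
Then the $K(W)$-conjugates of $\Sigma$ that lift $u$ form a single $\wh K(W)$-class. Also, every $\rb$ with $\rb(\Lambda)=1$ and $\Sbar=u$ has a lift over $W$ sending $\sigma$ to $\Sigma$. The following test uses the parabolic orbit map, as in \cite{Cot22}.

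\begin{lem}\label{lem:parabolic}
Let $P\subset K$ be parabolic, let $U'\subset P$ be a smooth normal subgroup with connected unipotent fibers, and let $\Sigma\in U'(W)$. Suppose $\dim\fg_k^u=\dim P-\dim U'$. Suppose also that $C_K(u)$ is connected, or that $u$ is regular and $P$ is a Borel subgroup. Then $\Sigma$ is admissible.
\end{lem}

\begin{proof}
The formal centralizer is formally smooth by Lemma~\ref{lem:dim}. Comparing tangent spaces shows that the orbit map $P\to U'$ of $\Sigma$ is smooth along the special fiber. We have $C_K(u)(k)\subset P(k)$: in the first case by dimension, and in the second because $u$ lies in a unique Borel subgroup. Since $u$ and $u^q$ have the same centralizer, both lie in the open $P_k$-orbit of $U'_k$. The remaining two conditions follow from Hensel's lemma.
\end{proof}

\begin{prop}\label{prop:G2}
Let $K=\mathrm G_2$, $p=3$ and $\rb:\Gamma\to K(k)$. There is a canonical set of lifts of $\tb$ over $W$, called minimal, which are geometrically conjugate and have almost smooth centralizers in $\wh K$. At least one of them extends to a lift $\Gamma\to K(W)$ of $\rb$.
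\end{prop}

\begin{proof}
First suppose $\rb(\Lambda)\ne1$. Then $H_k$ centralizes a nontrivial semisimple element. As $\mu_3(k)=1$, the centralizer of that element has root system $\mathrm A_1^r$ with $r\le2$. So $H$ has at most two simple factors, both of type $\mathrm A_1$, and (H1) holds. If $\Sbar$ acts on $H_k$ by an inner automorphism, then (H3) holds, and (H2) follows from Herpel's theorem for $H_k$. In that case we use Proposition~\ref{prop:good}.

Otherwise $H$ has an outer automorphism of order $3$. This forces $H$ to be a maximal torus $T$, on which $1-\sigma$ is an isogeny. All lifts of $\tb$ are then geometrically conjugate, with formal centralizer isomorphic to $\wh{T^\sigma}$. We call them all minimal. Take $T$ to be the standard torus. Since $p$ is odd, the group generated by $N_K(T)(\Z)$ and the Teichm\"uller points of $T(W)$ maps isomorphically onto $N_K(T)(k)$. This lifts $\rb$.

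Now suppose $\rb(\Lambda)=1$. It suffices to lift each unipotent class to an admissible element defined over $\Z_3$. We then call its $K(W)$-conjugates lifting $\Sbar$ minimal; this is canonical because all automorphisms of $K$ are inner.

Let $\alpha$ and $\beta$ be the short and long simple roots, and let $M\cong\SL_3$ be generated by the long root groups. Multiply the standard representative of the reflection in $\alpha$ by the torus element on which $(\alpha,\beta)=(-1,1)$. This gives $n\in K(\Z)$ whose square fixes the root vector $X_\beta$. So $n$ fixes the regular nilpotent element $X=X_\beta+n\cdot X_\beta$ of $\Lie M$. There are five nontrivial unipotent classes, represented by the reductions $u$ of the following elements \cite{Eno,LS}. The last column is the number of Jordan blocks on the adjoint module \cite{Law}.
\[
\begin{array}{c|l|c|c|c}
&\Sigma&\dim C_K(u)&\#\pi_0C_K(u)&\dim\fg_k^u\\ \hline
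1&x_{3\alpha+2\beta}(1)&8&1&8\\
2&x_{2\alpha+\beta}(1)\,x_{3\alpha+2\beta}(1)&6&1&6\\
3&x_\alpha(1)\,x_\beta(1)&2&3&2\\
4&\text{an element of order $3$ in the $\SL_2(\Z)$ of }\alpha&8&1&8\\
5&\exp X\in M(\Z_3)&4&2&5
\end{array}
\]

Lemma~\ref{lem:parabolic} handles rows 1--3. For $U'$ take $U_{3\alpha+2\beta}$, then $U_{2\alpha+\beta}U_{3\alpha+\beta}U_{3\alpha+2\beta}$, and then the product of all positive root groups. These are normal in parabolic subgroups of dimensions $9$, $9$ and $8$.

In row 4, $\Sigma$ is conjugate in the geometric generic fiber to $\alpha^\vee(\zeta_3)$, whose centralizer is $M$. So Lemma~\ref{lem:dim} gives the first two conditions for admissibility. The matrices $\Sigma$ and $\Sigma^q$ have cyclic vectors and equal characteristic polynomials. Hence they are conjugate in $\GL_2(W)$, and so in $\SL_2(W)$.

In row 5, let $U$ be the product of the five root groups whose $\beta$-coefficient is positive. The commutator with $\Sigma$ is a homomorphism $U\to U_{3\alpha+2\beta}$ which restricts to an isomorphism on $U_\beta$. Its kernel $U_1$ is therefore smooth and connected of dimension $4$. It is normalized by $\mu=Z(M)\cong\mu_3$, and the table gives $\fg_k^u=\Lie U_{1,k}\oplus\Lie\mu_k$.

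We claim that $C=\wh{C_K(\Sigma)}$ equals $\mu\ltimes\wh U_1$. Conjugation by $\mu$ is trivial on the tangent space of $C/\wh U_1$. As $\mu$ is diagonalizable, it is trivial on $C/\wh U_1$. The map $\wh M=\wh K^\mu\to(\wh K/\wh U_1)^\mu$ of formally smooth formal schemes is surjective on tangent spaces, hence on points. So $C$ is generated by $\wh U_1$ and $\wh{C_M(\Sigma)}$. The latter consists of polynomials in $\Sigma$ of determinant $1$, so it lies in $\mu\wh U_1$. This proves the claim, and $C$ is almost smooth.

The reduction of $n$ has even order, so it lies outside $U_1(k)$. By the table, it and $U_1(k)$ generate $C_K(u)(k)$, and so all these points lift. Finally, the matrix $\beta_0$ in the proof of Proposition~\ref{prop:A} conjugates $\Sigma$ to $\Sigma^q$ inside $M(W)$.
\end{proof}

\begin{prop}\label{prop:Sp4}
Let $p=2$ and $\rb:\Gamma_F\to\Sp_4(k)$. For some $\cO$ there is a lift $\rho:\Gamma_F\to\GSp_4(\cO)$ such that $\rho(I)\subset\Sp_4(\cO)$ and the centralizer of $\rho(I)$ in $\wh\GSp_4$ is almost smooth.
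\end{prop}

\begin{proof}
A nontrivial irreducible representation of a group of odd order has odd dimension and is not self-dual. So $\rb|_\Lambda$ is a sum of characters $\chi_1^{\pm1},\chi_2^{\pm1}$. After relabeling, there are four cases.

\emph{The four characters are distinct.} By Fact~\ref{fact:flat} there is a lift to some $\Sp_4(\cO)$. Its inertial centralizer is the fixed point scheme of $\sigma$ on a maximal torus, which is diagonalizable.

\emph{$\chi_1\neq1=\chi_2$.} Then $\rb$ takes values in $\SL_2\times\SL_2$. Lift both factors by Proposition~\ref{prop:A} with $c=1$. Rescale the two Frobenius elements into $\SL_2(\cO)$. The centralizer consists of the pairs in $C_{\GL_2}(\theta_1)\times C_{\GL_2}(\theta_2)$ with equal determinants. By Proposition~\ref{prop:A}(2), it is smooth over a diagonalizable group.

\emph{$\chi_1=\chi_2\ne1$.} Write the symplectic space as $E\otimes V_2$, with $E$ a hyperbolic quadratic plane and $V_2$ a symplectic plane. The group $\Gamma_F$ permutes the two isotypic Lagrangians, and $\GL_2(k)=k^\times\times\SL_2(k)$. So $\rb=\rb_1\otimes\rb_2$, with $\rb_1$ valued in $\mathrm O(E)(k)=k^\times\rtimes\Z/2$ and $\rb_2$ valued in $\SL_2(k)$. Lift $\rb_1$ by Teichm\"uller representatives. Lift $\rb_2$ by Proposition~\ref{prop:A} with $c$ maximal.

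The centralizer of $\Lambda$ consists of the maps $g\oplus\zeta g$ on $V_2\oplus V_2$. If $\rb_1(\sigma)=1$, the inertial centralizer is the smooth group $C_{\GL_2}(\Sigma_2)\times\Gm$. Otherwise it is defined by $g\Sigma_2g^{-1}=\zeta\Sigma_2=\zeta^{-1}\Sigma_2$. The second equation follows from the first by taking determinants, so Proposition~\ref{prop:A}(3) applies.

\emph{$\chi_1=\chi_2=1$.} There are four nontrivial unipotent classes \cite{LS}. Their Jordan types are $(2,1,1)$, $(2,2)$, $(2,2)$ and $(4)$. The middle two are distinguished by whether $\langle v,uv\rangle$ vanishes identically. We lift each class to an element of $\Sp_4(W)$ that is admissible in $\GSp_4$.
\begin{itemize}
\item Take the transvection $\Sigma=1+\langle\,\cdot\,,v\rangle v$ with $v$ primitive. Its centralizer consists of the $g$ with $gv=av$ and multiplier $a^2$, and is smooth. A similitude fixing $v$ conjugates $\Sigma$ to $\Sigma^q$.
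\item Take $\Sigma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in $2\times2$ blocks. It is conjugate to $\Sigma^q$ by $\diag(q,q,1,1)$. Its centralizer is the semidirect product of the unipotent radical of the Siegel parabolic with $\{g\in\GL_2:gg^{\mathsf T}\text{ is scalar}\}$. Near the identity, the latter group consists of the matrices $\left(\begin{smallmatrix}a&b\\-\zeta b&\zeta a\end{smallmatrix}\right)$ with $\zeta^2=1$. So $\zeta=\det g/(a^2+b^2)$ is a formally smooth homomorphism to $\mu_2$. Every $k$-point has this form with $\zeta=1$, and lifts.
\item Let $R=W[t]/(t^2-1)$. Give $R^2$ the symplectic form that takes the coefficient of $1$ in $\det(v,v')$, and take $\Sigma=t$. Then $\Sigma^q=\Sigma$. The centralizer $\{g\in\GL_2(R):\det g\in\Gm\}$ is smooth.
\item For regular $u$, the space $\fg_k^u$ consists of the $x\in k[t]/(t^4-1)$ with $x(t)+x(t^{-1})\in k$. It has dimension $3$, so Lemma~\ref{lem:parabolic} applies to a Borel subgroup and its unipotent radical.\qedhere
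\end{itemize}
\end{proof}

\section{Lifts and Minimally Ramified Deformations}\label{sec:glue}

We now prove Theorem~\ref{thm:pos}. Assume $\delta_p(G)\le1$. Then $f_i=1$ or $z_i=1$ occurs only for $K_i$ of type $\mathrm A$, and never both for the same $i$.

\subsection{Lifting Residual Representations}

Let $\Gamma$ be the fiber product of $\Gamma_F$ and $G_{\scn}(k)$ over $G_{\ad}(k)$. It is a central extension of $\Gamma_F$ by a finite group of order prime to $p$. So $\sigma$ has a unique lift generating a pro-$p$ group, and $\Gamma$ has the form used in Section~\ref{sec:simple}. We obtain homomorphisms $\rb_i:\Gamma\to K_i(k)$. On $\Gamma$ we have $\rb=\overline\chi\cdot\iota\circ(\rb_i)_i$ for a character $\overline\chi:\Gamma\to Z(G)(k)$. Let $\chi$ be its Teichm\"uller lift.

For each $i$, choose a lift $\theta_i$ of $\rb_i|_I$ to $K_i$, together with a lift $\Phi_i\in K_{i,\ad}$ of Frobenius that conjugates $\theta_i$ to $\theta_i^\phi$.
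\begin{itemize}
\item If $K_i=\SL_n$, use Proposition~\ref{prop:A}. Take $c$ maximal if $f_i=1$, and $c=1$ otherwise. If $z_i=1$, choose $\Phi_i$ in $\SL_n$. For odd $p$ this is possible over $W$, and for $p=2$ we rescale over a finite extension.
\item If $K_i$ has another type and $p$ is odd, take a minimal lift from Proposition~\ref{prop:good} or~\ref{prop:G2}.
\item If $K_i=\Sp_4$ and $p=2$, then $\rb_i$ factors through $\Gamma_F$. Use Proposition~\ref{prop:Sp4}.
\end{itemize}
In the situation of Theorem~\ref{thm:pos}(1), all these choices are made over $W$.

By the definition of the $z_i$, there is a finite central subgroup $\nu\subset\prod_{z_i=1}K_i$ such that $G/Z_0$ has an \'etale isogeny onto
\[
G_1=\Bigl(\prod_{z_i=1}K_i\Bigr)\big/\nu\ \times\prod_{z_i=0}K_{i,\ad}.
\]
Thus $G\to G_1$ is smooth. Lift $(\Phi_i)_i$ to a point $\Phi$ of $G$ reducing to $\iota((\rb_i(\phi))_i)$, and put $\theta=(\theta_i)_i$. Then
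\[
\rho=\chi\cdot(\iota\circ\theta,\Phi)
\]
is a lift of $\rb$ on $\Gamma$. It factors through $\Gamma_F$, because $\ker(\Gamma\to\Gamma_F)$ has order prime to $p$.

\begin{prop}\label{prop:glue}
The group $C=\wh{C_G(\rho(I))}$ is almost smooth. If $\delta_p(G)=0$, it is formally smooth.
\end{prop}

\begin{proof}
A point $g$ of $\wh G$ lies in $C$ exactly when the commutators $[g,\theta(\gamma)]\in\wh G_{\scn}$ lie in $\pi$ for all $\gamma\in I$. They then define a homomorphism $I\to\pi$, which must be trivial on $\Lambda$. The group $\pi$ involves only the factors with $f_i=1$, and these have $z_i=0$. So $C$ is the preimage of a subgroup of $\wh G_1$ which is the product of the following groups.
\begin{itemize}
\item The completion of $\bigl(\prod_{z_i=1}C_{K_i}(\theta_i)\bigr)/\nu$. Each $C_{K_i}(\theta_i)$ is smooth over a diagonalizable group, by Proposition~\ref{prop:A}(2).
\item The group of $g\in\prod_{f_i=1}\wh K_{i,\ad}$ that centralize $\theta(\Lambda)$ and satisfy $[g,\theta(\sigma)]\in\pi$. Its preimage in the product of general linear groups is formally smooth over $\pi\cap\prod\mu_{c_i}$, by Proposition~\ref{prop:A}(3).
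\item For each remaining $i$, the stabilizer of $\theta_i$ in $\wh K_{i,\ad}$. This is the formal centralizer studied in Section~\ref{sec:simple}, divided by the scalars in the cases of $\GL_n$ and $\GSp_4$. It is formally smooth if $b_i=0$.
\end{itemize}
Lemma~\ref{lem:stable} now gives the first assertion. If $\delta_p(G)=0$, only formally smooth groups of the third kind occur.
\end{proof}

\subsection{The Canonical Component}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Propositions~\ref{prop:glue} and~\ref{prop:criterion}, $\cZ(\rho)$ is a formally smooth component of $\cX$.

In case (1) we show that it is independent of the choices. For odd $p$, any two choices of $\theta$ are geometrically conjugate, so Proposition~\ref{prop:criterion}(2) applies. Suppose $p=2$ and all $b_i$ and $z_i$ vanish. Then $G\to G_{\ad}$ is smooth, so any two choices of $\theta$ are $\wh G(W)$-conjugate. For fixed $\theta$, two choices of $\Phi$ differ by a point of the stabilizer in $\wh G$ of $\theta:I\to G_{\scn}(W)$. This stabilizer is formally smooth by Proposition~\ref{prop:A}(1), so it lies in $C^+$. Hence the two choices give the same component. In both cases the construction is compatible with isomorphisms of pairs $(G,\rb)$, including those that are semilinear over an automorphism of $W$.

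Now write $\cO_0$ and $k_0$ for the coefficient ring and finite residue field in the theorem. The group $G$ is the base change of a reductive group over $W(k_0)$, because a reductive group over a complete local ring is determined by its special fiber \cite[Exp.\ XXIV, 1.21]{SGA3}. The identification is unique up to $\wh G_{\ad}(\cO_0)$, which preserves components. So we may assume $\cO_0=W(k_0)$.

In case (1), the ideal of $\cZ(\rho)$ is stable under $\mathrm{Gal}(k/k_0)$. By Galois descent modulo each power of the maximal ideal, it comes from an ideal of $R^\square_{\rb}$. The quotient is formally smooth of relative dimension $\dim G$, so it is a component. In case (2), the ring $\cO$ is the completed maximal unramified extension of a finite extension of $\cO_0$. As $\cX$ has finitely many components, $\cZ(\rho)$ is stable under a power of the Frobenius of the coefficients. So it descends to a further finite extension.

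Finally suppose $\delta_p(G)=0$. The lifts $\rho|_I$ constructed above form a single $\wh G(W)$-class, which depends only on $(G,\tb)$. Let $g\in G(W)$ have reduction centralizing $\tb$. Then $g$ preserves this class, so its reduction lifts to a point of $C_G(\rho(I))(W)$. Translating by such points, Proposition~\ref{prop:glue} shows that $C_G(\rho(I))$ is smooth along its whole special fiber. The generic fiber is smooth because it has characteristic zero. By Proposition~\ref{prop:criterion}(1) the same holds for every integral point of $\cZ(\rho)$, and smoothness descends to $\cO_0$. This proves (3).
\end{proof}

\section{Representations without Smooth Components}\label{sec:neg}

We return to $k=\overline{\mathbf F}_p$. This suffices for Theorem~\ref{thm:neg}, because $\rb$ has finite image and (C) and (S) are preserved by extension of coefficients. Write $\Cb=C_{G_k}(\tb)$.

\subsection{Two General Lemmas}

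\begin{lem}\label{lem:levi}
Let $L\subset G$ be a Levi subgroup and $\rb:\Gamma_F\to L(k)$. Then $\rb$ has an unramified twist whose $G$-valued lifting ring is a power series ring over the $L$-valued lifting ring of $\rb$.
\end{lem}

\begin{proof}
Write $\fg_k=\Lie L_k\oplus\mathfrak n$, where the maximal central torus $S$ of $L$ has only nontrivial weights on $\mathfrak n$. Twist $\rb$ by the unramified character sending $\phi$ to $s\in S(k)$. This does not change the $L$-valued lifting space $\cX_L$. It scales the action of $\phi$ on each weight space of $\mathrm H^j(I,\mathfrak n)$ by the value of that weight at $s$. So for general $s$ all the cohomology of $\Gamma_F$ on $\mathfrak n$ vanishes.

Choose a formally smooth $\mathcal V\subset\wh G$ with tangent space $\mathfrak n$. The conjugation map $\mathcal V\times\cX_L\to\cX$ is bijective on tangent spaces and injective on obstruction spaces. It is therefore an isomorphism.
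\end{proof}

\begin{lem}\label{lem:necessary}
Suppose $\rb(\phi)=1$. Assume that for every lift $\rho$ over a domain $R$, with $\Omega$ an algebraic closure of its fraction field:
\begin{enumerate}
\item[(i)] $\dim C_{G_\Omega}(\rho(I))\geq\dim\Cb$;
\item[(ii)] if $R$ has characteristic $p$, then $\rho|_I$ is $G(\Omega)$-conjugate to $\tb$.
\end{enumerate}
Let $\cZ$ be a formally smooth component of $\cX$, and let $(\theta,\Phi)\in\cZ(\cO)$. Then $C=\wh{C_G(\theta)}$ is $\cO$-flat, and every element of $\fg^{\theta(I)}$ reduces into $\Lie\Cb_{\red}$.
\end{lem}

\begin{proof}
Let $\cS\subset\cY_k$ be the completion of the reduced $G_k$-orbit of $\tb$. It is formally smooth of dimension $n=\dim G-\dim\Cb$, and $\wh G_k\to\cS$ is faithfully flat. By (ii), restriction to $I$ maps $\cZ_k$ into $\cS$. This map has the section $\theta'\mapsto(\theta',1)$, because $\cZ_k$ is $\wh G$-stable and contains $(\tb,1)$. So it is surjective on tangent spaces. Choose functions $y_1,\dots,y_n$ on $\cY$ restricting to coordinates on $\cS$. Then the ring of $\cZ$ is $\cO[[y_1,\dots,y_n,x_1,\dots,x_r]]$ for suitable $x_j$, where $r=\dim\Cb$.

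By Fact~\ref{fact:flat}, the closed points $\rho'$ of the generic fiber of $\cZ$ at which $\cX$ is regular are Zariski dense in $\cZ$. At such a point, the space of cocycles $\mathrm Z^1(\Gamma_F,\fg)$ for $\rho'$ has dimension $\dim G$. The cocycles whose restriction to $I$ is a coboundary already form a space of that dimension. Indeed, the extensions to $\Gamma_F$ of a coboundary on $I$ form a torsor under $\fg^{\rho'(I)}$. Hence every cocycle restricts to a coboundary on $I$. By (i), the differential of $\cZ\to\cY$ at $\rho'$ has rank at most $n$.

It follows that every function pulled back from $\cY$ is killed by all the $\partial/\partial x_j$. Since $\cO$ has characteristic zero, such a function lies in $\cO[[y_1,\dots,y_n]]$. So $\cZ\to\cY$ factors as a formally smooth map onto a formally smooth closed formal subscheme $\widetilde\cS$ with special fiber $\cS$. The orbit map $\wh G\to\widetilde\cS$ of $\theta$ is flat by the fibral criterion. Therefore its fiber $C$ is $\cO$-flat.

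Translate the fiber of $\cZ$ over $\theta$ by $\Phi^{-1}$. This gives a formally smooth closed formal subscheme $C'\subset C$ of relative dimension $r$ containing the identity section. Its special fiber is reduced, so it lies in $\Cb_{\red}$. Its tangent module at the identity is a direct summand of $\fg$ of rank $r$, contained in $\fg^{\theta(I)}$. The latter has rank at most $r$, by semicontinuity of the dimension of the centralizer. So the two modules are equal, which proves the last assertion.
\end{proof}

\subsection{Test Representations}

Assume $q\equiv1\bmod p^N$, with $N$ as in Theorem~\ref{thm:neg}.

\begin{defn}
A \emph{test pair} consists of a subtorus $T_1\subset G$ and an element $w\in G(k)$ such that, with $H=C_G(T_1)$:
\begin{itemize}
\item $w^p=1$, $w$ normalizes $T_{1,k}$, and $w$ centralizes $\sD(H)_k$;
\item the maximal central torus of $H$ is $T_1Z_0$;
\item either $T_1$ and $w$ are trivial, or $X_*(T_1)\otimes\Q\cong\Q(\zeta_p)$ with $w$ acting as $\zeta_p$.
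\end{itemize}
\end{defn}

In particular $1-w$ is an isogeny of $T_{1,k}$ of $p$-power degree. Choose $m$ so large that $C_G(T_1[\ell^m])^0=H$.

\begin{lem}\label{lem:wild}
There is a continuous homomorphism $\rb_1:\Gamma_F\to T_1[\ell^m](k)\rtimes\langle w\rangle$ with $\rb_1(\Lambda)=T_1[\ell^m](k)$, $\rb_1(\sigma)=w$ and $\rb_1(\phi)=1$.
\end{lem}

\begin{proof}
Assume $T_1\neq1$. Let $F'/F$ be the totally ramified cyclic extension of degree $p$ fixed by $\Lambda$, $\sigma^p$ and $\phi$. It has a uniformizer whose $p$-th power lies in $F$. So the group $U^1$ of principal units is a Galois-equivariant direct factor of $F'^\times$.

The ring $\Z_\ell[\Z/p]$ is a product of discrete valuation rings, and $U^1$ modulo torsion has a nonzero component over each of them. In characteristic zero this follows from the logarithm and the normal basis theorem. In characteristic $\ell$, the group $U^1$ is torsion-free, and every character occurs in the graded pieces of its unit filtration. Hence $U^1$ surjects onto $\Z_\ell[\Z/p]$, and so onto the cyclic module $T_1[\ell^m](k)$.

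Local class field theory now gives a totally ramified extension of $F$ with group $T_1[\ell^m](k)\rtimes\Z/p$. We identify the image of $\sigma$ with $w$. The image of $\phi$ lies in $T_1[\ell^m](k)$ and commutes with $w$, so it is trivial.
\end{proof}

Let $u$ be a regular unipotent element of $H_{\scn}(k)$, and also write $u$ for its image in $G(k)$. Since $u^q=u$, there is a homomorphism $\rb_2$ that kills $\Lambda$ and $\phi$ and sends $\sigma$ to $u$. It commutes with $\rb_1$. We call $\rb=\rb_1\rb_2$ the \emph{test representation} of the pair.

\begin{lem}\label{lem:test}
Let $\rb$ be a test representation.
\begin{enumerate}
\item The group $\Cb^0_{\red}/Z_0$ is unipotent.
\item The hypotheses \textup{(i)} and \textup{(ii)} of Lemma~\ref{lem:necessary} hold.
\item Let $R$ be a local Artinian $k$-algebra, and let $x\in\wh{Z(H_{\scn})}(R)$ map into $T_1(R)$. After a faithfully flat local extension of $R$, there is a point $g$ of the formal completion of $\Cb$ with $gug^{-1}=xu$ in $H_{\scn}$.
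\end{enumerate}
\end{lem}

\begin{proof}
We have $\Cb^0=C_{H_k}(wu)^0$. The image of $\Cb^0_{\red}$ in $H_{\ad}$ centralizes a regular unipotent element, so it is unipotent. The kernel has reduced identity component $Z_0$. This proves (1). Since the centralizer of $u$ in $H_{\scn}$ maps into $\Cb$, we also get $\dim\Cb=\dim Z_0+\rank H_{\scn}$.

For (2), conjugate the lift so that its restriction to $\Lambda$ is the Teichm\"uller lift in $T_1$. Then $\Sigma$ normalizes $H$. It acts on $H_{\scn}$ by an inner automorphism, because its reduction does. So its fixed locus on $H_{\scn}$ has dimension at least the rank, which gives (i).

In characteristic $p$ we have $\Sigma\in H(R)w$. In a faithful representation its eigenvalues are roots of unity, since $\Sigma$ is conjugate to $\Sigma^q$. So its characteristic polynomial has coefficients in $k$, and $\Sigma$ is unipotent. As $1-w$ is an isogeny of $T_1$, we can conjugate by $T_1(\Omega)$ to get $\Sigma=wh$ with $h\in(Z_0\sD(H))(\Omega)$. Then $h$ commutes with $w$, so $h$ is unipotent. It is regular in $H$, because its image in $H_{\ad}$ specializes to that of $u$. Hence $h$ is $\sD(H)(\Omega)$-conjugate to $u$, which gives (ii).

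For (3), we use that $xu$ lies in the reduced conjugacy class of $u$. This is a case of \cite[Theorem 1.3]{Cot26}; here is a direct proof. Near $u$, the class is a schematic fiber of the characters $\chi_j$ of the fundamental representations $V_j$ \cite[Theorems 1.5 and 6.11]{St65}. Let $\omega_j$ be the central character of $V_j$. Then $\chi_j(xu)=\omega_j(x)\dim V_j$ and $\omega_j(x)^{\dim V_j}=1$. So either $\omega_j(x)=1$ or $p\mid\dim V_j$. In both cases $\chi_j(xu)=\chi_j(u)$, as needed.

After a faithfully flat extension we can therefore find $h\in\wh H_{\scn}(R)$ with $huh^{-1}=xu$. Likewise we can find $t\in\wh T_1(R)$ with $twt^{-1}=x^{-1}w$ in $G$. Then $g=th$ centralizes both $wu$ and $\rb(\Lambda)$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $(T_1,w)$ be a test pair. Suppose $H_{\scn}$ has a simple factor $J\cong\SL_p$ such that
\begin{itemize}
\item[(a)] the subgroup of $Z(H_{\scn})$ mapping into $T_1$ projects onto $Z(J)$, and
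\item[(b)] $Z(J)$ does not map into $Z_0$.
\end{itemize}
Then the lifting space of the test representation has no formally smooth component over any $\cO$.
\end{prop}

\begin{proof}
Suppose there is one, and take $\theta$ and $C$ as in Lemma~\ref{lem:necessary}. We may assume that $\theta|_\Lambda$ is the Teichm\"uller lift, so $C\subset\wh H$. The element $\Sigma$ acts on $J$ as conjugation by some $s\in\GL_p(\cO)$ with unipotent reduction $\overline s$.

The image in $\PGL_p$ of a point $g$ of $C$ commutes with the image of $s$. So $gsg^{-1}=\zeta(g)s$ for a function $\zeta$ on $C$. Taking traces gives
\[
(\zeta-1)\tr s=0.
\]
By (a) and Lemma~\ref{lem:test}(3), the function $\zeta-1$ is nonzero. Since $C$ is $\cO$-flat, it follows that $\tr s=0$.

We may therefore view $s$ as an element of $\Lie J$. Its image in $\fg$ is fixed by $\theta(I)$. By Lemma~\ref{lem:necessary}, $\overline s$ maps into the restricted Lie algebra $\Lie\Cb_{\red}$. So does its $p$-th power, the identity matrix, which spans $\Lie Z(J)_k$. The identity matrix is its own $p$-th power. So it has zero image in the Lie algebra of the unipotent group $\Cb^0_{\red}/Z_0$. Thus $Z(J)_k\cong\mu_p\to(G/Z_0)_k$ vanishes on Lie algebras, and hence is trivial. This contradicts (b).
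\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
We first prove (2). Fix $i$ with $b_i+f_i+z_i\geq2$. By Lemma~\ref{lem:levi}, it suffices to find a test pair satisfying (a) and (b) in some Levi subgroup of $G$.

\emph{Case 1: $b_i=0$.} Then $f_i=z_i=1$, and $K_i=\SL_n$ with $p\mid n$. Let $L$ be the Levi subgroup obtained by replacing $\SL_n$ with the block diagonal subgroup $\SL_p^{n/p}$. Take the trivial test pair in $L$, and let $J$ be the first block. The central $\mu_p\subset\SL_n$ lies diagonally in $\SL_p^{n/p}$. So its preimage in $\pi$ lies in $L_{\scn}$ and projects onto $Z(J)$. This gives (a).

Since $z_i=1$, a maximal torus of $G$ has a character $y$ that is trivial on $Z_0$ and has class $n/p$ in $X^*(Z(\SL_n))=\Z/n$. After adding roots, we may assume that on the diagonal torus of $\SL_n$ it is the product of one entry from each block. Then $y$ is a rational combination of the roots of $L$, so it kills the maximal central torus of $L$. It is nontrivial on $Z(J)$, which gives (b).

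\emph{Case 2: $p=2$ and $K_i=\Sp_{2n}$, where $n\geq3$, or $n=2$ and $z_i=1$.} Write the symplectic space as $(E\otimes V_2)\perp V'$, with $E$ a hyperbolic quadratic plane and $V_2$ a symplectic plane. Let $T_1$ be the image of $\SO(E)$, and let $w$ interchange the isotropic lines of $E$. This is a test pair, and $H_{\scn}$ has $\SL(V_2)\times\Sp(V')$ in place of $K_i$. Take $J=\SL(V_2)$. Its center acts as $\mu_2\subset\SO(E)$, so (a) holds. If $n\geq3$, this center is not central in $K_i$. If $n=2$, it equals $Z(K_i)$ and $z_i=1$. So (b) holds.

\emph{Case 3: all other cases.} Either $(K_i,p)=(\Sp_4,2)$ and $f_i=1$, or $b_i=2$. In the latter situation we pass to a Levi subgroup. At $p=3$ we replace $\mathrm E_7$ and $\mathrm E_8$ by $\mathrm E_6$. At $p=2$ we replace $\mathrm B_n$ and $\mathrm F_4$ by $\mathrm B_3$, and $\mathrm D_n$ and $\mathrm E_n$ by $\mathrm D_4$. This leaves the following list.
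\[
\begin{array}{c|ccccccc}
K_i&\mathrm E_8&\mathrm E_6&\mathrm F_4&\mathrm G_2&\mathrm B_3&\mathrm D_4&\mathrm B_2\\ \hline
p&5&3&3&2&2&2&2\\
r&2&3&2&2&3&4&2
\end{array}
\]
Let $\alpha$ be the simple root with coefficient $p$ in the highest root; for $\mathrm B_3$ take the long one. Deleting $\alpha$ from the extended Dynkin diagram leaves $r$ copies of $\mathrm A_{p-1}$. We obtain $j:\SL_p^r\to K_i$, where the first factor contains the lowest root. In that factor, let $T_1$ be the image of the diagonal torus and $w$ the image of a cyclic permutation matrix. The other factors are given by simple roots and span the orthogonal complement of the first. So $(T_1,w)$ is a test pair, and $H_{\scn}$ has $\SL_p^{r-1}$ in place of $K_i$.

Let $J$ be one of these $r-1$ factors; for $\mathrm B_3$ take the one with long roots. Let $\beta$ be its simple root adjacent to $\alpha$. The integer $\langle\alpha,\beta^\vee\rangle$ is $-2$ for $\mathrm F_4$, $-3$ for $\mathrm G_2$, and $-1$ otherwise. So it is prime to $p$. Every fundamental weight of $\SL_p$ is nontrivial on the center. Hence $\alpha$ is nontrivial on $Z(J)$, which gives (b).

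Except for $\mathrm B_2$, the root $\alpha$ is long, so $\langle\beta,\alpha^\vee\rangle=-1$. Thus $\alpha^\vee$ has nonzero image in the coweight lattice of $J$ modulo coroots. Equivalently, $\ker j$ projects onto $Z(J)$. The first coordinate of $\ker j$ lies in the diagonal torus, so (a) follows. For $\mathrm B_2$, the center of $\Sp_4$ is diagonal in $\SL_2^2$. Since $f_i=1$, the same argument applies with $\pi$ in place of $\ker j$. This proves (2).

If $\delta_p(G)\geq2$, then (1) follows from (2) and Proposition~\ref{prop:criterion}. If $\delta_p(G)=1$, we give a test representation for which $\Cb$ is not smooth.
\begin{itemize}
\item If some $f_i=1$, take the trivial pair. By Lemma~\ref{lem:test}(3), $g\mapsto[g,u]$ is a nontrivial homomorphism from $\Cb^0$ to the infinitesimal group $\pi_k$.
\item If some $z_i=1$, take the trivial pair. Then $\Cb^0/Z_0$ contains the nontrivial diagonalizable group $Z(G)_k^0/Z_0$. By Lemma~\ref{lem:test}(1), $\Cb^0\ne\Cb^0_{\red}$.
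\item If some $b_i=1$, take for $T_1$ and $w$ the diagonal torus and a cyclic permutation in a long root subgroup $\SL_p\subset K_i$. The center of this $\SL_p$ maps into $\Cb^0$ but not into $Z_0$. Again Lemma~\ref{lem:test}(1) applies.\qedhere
\end{itemize}
\end{proof}

\begin{example}\label{ex:sl2}
Let $G=\SL_2$, $p=2$ and $q\equiv3\bmod4$. Let $\rb$ be the test representation for the diagonal torus and its Weyl element. Up to conjugacy, every lift has $\Sigma$ antidiagonal and $\Phi=\diag(x,x^{-1})$. Then $\Sigma^2=-1$, and the relation $\Phi\Sigma\Phi^{-1}=\Sigma^q$ becomes $x^2=-1$. So $\rb$ does not lift to $W/4W$, although $\delta_2(G)=1$. Over $W[\sqrt{-1}]$ its lifting space has two components, both formally smooth.
\end{example}

\end{document}
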